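\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{propo}[thm]{PROPOSITION}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{Functional dependence of the potentials, rigidity and classification theorems for static charged dust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static solutions of the Einstein--Maxwell equations with charged dust, without symmetry assumptions. We prove that every regular asymptotically flat solution with piecewise continuous densities is a Majumdar--Papapetrou solution, so that the charge density equals the mass density up to a global sign. This removes the restrictions on the charge-to-mass ratio and on the shape of the bodies from the theorem of De and Raychaudhuri (1968), and from its Newtonian version, due to Bonnor (1980). For continuous densities we also classify the solutions with black holes: they are either of Majumdar--Papapetrou type or spherically symmetric.
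\end{abstract}

\section{Introduction}

Our subject is the equilibrium of a pressureless charged fluid, or charged dust, in its own gravitational and electric fields. In general relativity an equilibrium consists of a static metric $-N^2dt^2+g$ on $\R\times M$, where $\dim M=n\ge3$, an electric potential $\Phi$, a mass density $\rho\ge0$ and a charge density $\sigma$. In suitable units (see the appendix) they satisfy
\begin{equation}\label{EM}
\left\{\ \begin{aligned}
&\Delta N=N^{-1}|\nabla\Phi|^2+N\rho,\\
&\dv(N^{-1}\nabla\Phi)=-\sigma,\\
&\rho\,dN+\sigma\,d\Phi=0,
\end{aligned}\right.
\end{equation}
where the operators refer to $g$, together with
\begin{equation}\label{ric}
\Ric(\gamma)=\frac{n-1}{n-2}\ \frac{dN\otimes dN-d\Phi\otimes d\Phi}{N^2},\qquad \gamma:=N^{2/(n-2)}g.
\end{equation}
No relation between $\rho$ and $\sigma$ is prescribed. In 1947, Majumdar \cite{Maj} and Papapetrou \cite{Pap} found the solutions for which $\gamma$ is flat and
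\begin{equation}\label{MP}
\Phi=s(1-N),\qquad \sigma=s\rho,\qquad\mbox{for a constant }s\in\{-1,1\}.
\end{equation}
Whether there are other regular asymptotically flat equilibria is a question left open by the works of De and Raychaudhuri \cite{DR} and Bonnor \cite{Bon}. We show that for piecewise continuous densities there are none.

\subsection{The Newtonian model}

The problem is already present in Newtonian gravity, where it reads
\begin{equation}\label{newton}
\Delta U=\rho,\qquad -\Delta\Phi=\sigma,\qquad \rho\,\nabla U+\sigma\,\nabla\Phi=0\qquad\mbox{in }\R^n,
\end{equation}
with $U,\Phi\to0$ at infinity. Here our result takes the following form.

\begin{thm}\label{thmN}
Let $n\ge3$. Let $\rho\ge0$ and $\sigma$ be bounded, compactly supported, and continuous outside finitely many disjoint closed $C^2$ hypersurfaces. If \eqref{newton} holds, then either $\sigma=\rho$ a.e.\ or $\sigma=-\rho$ a.e.
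\end{thm}

The corresponding statement for point particles is false. Two particles are in equilibrium as soon as $m_1m_2=q_1q_2$, and there are equilibria with more particles (see \cite{HuZ}). By Theorem \ref{thmN}, the particles cannot be replaced by bodies of dust, of any shape, unless $q_i=m_i$ for all $i$ or $q_i=-m_i$ for all $i$.

\subsection{Earlier results, and an outline of the method}

The classical approach starts from Weyl's ansatz \cite{Weyl} that $N$ is a function of $\Phi$. By the last equation in \eqref{EM}, the two potentials are indeed functionally dependent inside the matter. Das \cite{Das} derived \eqref{MP} from the assumption $\sigma=\pm\rho$. De and Raychaudhuri \cite{DR} obtained the equality of the densities under either of two hypotheses:
\smallskip

(a) the ratio $\sigma/\rho$ is constant;
\smallskip

(b) the dust is bounded by equipotential surfaces and fills their interior.
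\smallskip

\noindent Bonnor \cite{Bon} proved the Newtonian counterpart. He also constructed, in both theories, families of equilibria with $|\sigma|\ne\rho$ which depend on an arbitrary harmonic function and an arbitrary function of one variable, and which are in general singular. So there is no local obstruction to $|\sigma|\neq\rho$. These theorems were extended to higher dimensions by Lemos and Zanchin \cite{LZ}, under the same hypotheses, and mixtures of two species are considered in \cite{ACG}. Majumdar--Papapetrou solutions also arise in the equality case of the mass--charge inequality \cite{GH,HZ}. There one assumes that $|\sigma|\le\rho$ and that the total mass equals the absolute value of the total charge. In our setting both facts have to be proved.

Hypothesis (b) is a strong one, since even a Majumdar--Papapetrou body need not be bounded by an equipotential. When it fails, the equipotentials leave the matter and enter the vacuum, where the equations do not impose any relation between $N$ and $\Phi$. This is the main difficulty.

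We work with the functions
$$u=N-1+\Phi,\qquad v=N-1-\Phi,$$
which are familiar from black hole uniqueness theory (see for instance \cite{MuA,Heu}). The goal is to show that one of them vanishes. As $\rho\pm\sigma$ have no sign, neither is known to be a sub- or a supersolution. The proof has three parts.

First, we show that {\it Weyl's ansatz is automatic} in any connected region which contains some matter and in which the densities are continuous. The reason is that continuous dust with $|\sigma|\neq\rho$ must fill whole equipotentials. The adjacent vacuum then inherits a functional relation, by unique continuation.

Second, where $du$ and $dv$ are parallel, the vector field
\begin{equation}\label{field}
|\nabla u|^{-1/2}\,|\nabla v|^{1/2}\,\nabla u
\end{equation}
is divergence free. Away from its zeros, this is the local conservation law of \cite{DR,Bon}. We extend it across the zeros by a theorem of Rad\'o type. The first step and Hopf's lemma show that the law holds near the set where $u$ attains a nonzero global extremum, even if this set touches the surface of a body. An integration then shows that $v$ is constant on an open set where $du\ne0$.

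Third, the balance of forces gives $|\Delta v|\le C|\nabla v|$ near any point where $du\neq0$. The constancy of $v$ therefore propagates through matter and vacuum alike, as long as $du$ and $dv$ do not vanish together. Finally, since $\rho\ge0$, the complement of their common zeros is connected.

\subsection{Consequences for dust stars and black holes}

Regular bounded bodies of charged dust are known as Bonnor stars; see \cite{BW,SY} for examples and existence results. They are usually studied under the assumption \eqref{MP}. Theorem \ref{thmGR} below shows that nothing is lost by this assumption. In particular we have the following nonexistence result for the static many-body problem.

\begin{cor}\label{cor1}
Consider finitely many compact bodies of charged dust, with disjoint $C^2$ boundaries and with densities which are continuous on each body. If the charge density takes both signs, or if $|\sigma|\ne\rho$ somewhere inside a body, then they are not the source of any regular asymptotically flat solution of \eqref{EM}--\eqref{ric}.
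\end{cor}

Black holes change the picture, since a nondegenerate black hole can support a spherical shell of dust with $|\sigma|>\rho$. We show that for continuous densities, spherical distributions around a single black hole are the only new equilibria. This extends to charged dust the classification of static electrovacuum black holes \cite{Isr,MuA,CT}.

\section{Main results}

Throughout, $M$ is a smooth connected manifold without boundary. The metric and the potentials belong to $W^{2,p}_{loc}$ for all $p<\infty$, so they are $C^1$. The densities are locally bounded, $N>0$, and the equations hold almost everywhere. Thus the densities may jump, but surface layers are excluded.

To treat both theories together, we consider the system
\begin{equation}\label{S}
\left\{\ \begin{aligned}
&\Delta U=\eps N^{-1}|\nabla\Phi|^2+\mu,\\
&\Delta\Phi=\eps N^{-1}\nabla U\cdot\nabla\Phi-\nu,\\
&\mu\,dU+\nu\,d\Phi=0,\qquad \mu\ge0,
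\end{aligned}\right.
\qquad\qquad N:=1+\eps U,
\end{equation}
on $(M,g)$, with $\eps\in\{0,1\}$. For $\eps=0$ this is \eqref{newton}. For $\eps=1$ it is \eqref{EM}, with $\mu=N\rho$ and $\nu=N\sigma$.

\subsection{Results on an arbitrary manifold}

Our first theorem is local. It is the basis of all the others.

\begin{thm}\label{thmW}
Assume \eqref{S}. Let $W\subset M$ be a connected open set in which $\mu,\nu$ are continuous and $\mu\not\equiv0$. Then
$$dU\wedge d\Phi\equiv0\quad\mbox{in }W.$$
\end{thm}

Note that the conclusion holds in all of $W$, however small the support of $\mu$.

We say that the densities are {\it piecewise continuous} if the following holds.
\begin{itemize}
\item[(H)] There is a closed, nowhere dense set $S\subset M$ such that $\mu,\nu$ are continuous in $M\setminus S$. The components of $M\setminus S$ in which $\mu\equiv0$ form a locally finite family, and each of them satisfies the interior ball condition (in local coordinates) at each of its boundary points.
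\end{itemize}
The components in which $\mu\equiv0$ will be called {\it empty}. Condition (H) holds for all continuous densities, whatever their support, with $S=\emptyset$. It holds if $S$ is a finite union of disjoint closed $C^2$ hypersurfaces. It also allows bodies with convex edges and corners, and rough interfaces inside the matter.

\begin{thm}\label{thmP}
Assume \eqref{S} and (H). Assume that $M$ is noncompact, that $U,\Phi\to0$ at infinity, and that $dU\ne0$ in a connected open set $M_\infty$ with compact complement. Then, for some $s\in\{-1,1\}$,
$$\Phi\equiv-sU\qquad\mbox{and}\qquad \nu=s\mu\ \mbox{ a.e.}$$
\end{thm}

No assumption is made here on the curvature or the topology of $M$.

\begin{rmq}
The sign of $\mu$ is essential. Let $\eps=0$ and $M=\R^n$. Take a smooth function $u$ which is constant in $B_1$ and equals $-|x|^{2-n}$ outside $B_2$, and take $v\in C_c^\infty(B_1)$, $v\not\equiv0$. Then $U=(u+v)/2$, $\Phi=(u-v)/2$, $\mu=\Delta U$ and $\nu=-\Delta\Phi$ satisfy all the other hypotheses, but not the conclusion.
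\end{rmq}

\subsection{Classification of regular spacetimes}

An end $M_\infty$ of $M$ is {\it asymptotically flat} if it is diffeomorphic to the exterior of a ball in $\R^n$ and, as $r=|x|\to\infty$,
\begin{equation}\label{AF}
g_{ij}=\delta_{ij}+O_2(r^{2-n}),\qquad N=1-mr^{2-n}+o_2(r^{2-n}),\qquad \Phi\to0,
\end{equation}
for some $m\in\R$. The subscript means that the estimates may be differentiated twice. A solution is called {\it regular and asymptotically flat} if $M$ is the union of such an end and a compact set.

\begin{thm}\label{thmGR}
Let $n\ge3$. Every regular and asymptotically flat solution of \eqref{EM}--\eqref{ric} with piecewise continuous densities satisfies \eqref{MP}. Moreover, $(M,\gamma)$ is the Euclidean space $\R^n$, and the spacetime metric is
$$-H^{-2}dt^2+H^{2/(n-2)}|dx|^2,$$
where $H=1/N$ solves the Euclidean equation
\begin{equation}\label{scalar}
-\Delta H=\rho\,H^{n/(n-2)}\quad\mbox{in }\R^n.
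\end{equation}
\end{thm}

Conversely, it is well known that each positive solution of \eqref{scalar} gives a solution of \eqref{EM}--\eqref{ric}. So the whole system reduces to this one equation. Corollary \ref{cor1} is an immediate consequence of Theorem \ref{thmGR}.

\subsection{Classification of spacetimes with horizons}

Let now $n=3$. Assume that $M$ is the union of a compact set, an asymptotically flat end $M_\infty$, and a finite positive number of {\it horizon ends}. A horizon end is $C^1$-diffeomorphic to $\Sigma\times(0,\delta]$, where $\Sigma$ is a closed connected surface and the second coordinate is $N$. We suppose that each of them is of one of the following types.
\begin{itemize}
\item {\it Nondegenerate}: a boundary $\Sigma\times\{0\}$ can be attached in such a way that the metric $g$ and the functions $N,\Phi$ are smooth up to it, with $dN\ne0$ and $d\Phi=0$ on it. The last condition says that the electric field $-N^{-1}\nabla\Phi$ is bounded.
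\item {\it Degenerate}: we have
\begin{equation}\label{deg}
\lim_{t\to0}\int_{\Sigma\times\{t\}}\bigl(|\nabla N|+|\nabla\Phi|\bigr)\,dA=0.
\end{equation}
\end{itemize}
Condition \eqref{deg} holds in the cylindrical end of an extremal black hole, where the areas are bounded and $|\nabla N|+|\nabla\Phi|=O(N)$.

\begin{thm}\label{thmBH}
In the above setting, consider a solution of \eqref{EM}--\eqref{ric} with continuous densities and $\rho\not\equiv0$.
\smallskip

(i) If one horizon end is degenerate, then all of them are, \eqref{MP} holds and $\gamma$ is flat.
\smallskip

(ii) If all horizon ends are nondegenerate and $M$ is simply connected, then there is exactly one horizon and the solution is spherically symmetric. Moreover $|\sigma|>\rho$ wherever $\rho>0$.
\end{thm}

Simple connectedness is the usual conclusion of topological censorship \cite{CW}. Case (ii) does occur, and we recall examples in the appendix.

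\begin{rmq}
We do not know whether Theorem \ref{thmGR} holds for densities which are merely bounded and measurable, nor whether jumps can be allowed in Theorem~\ref{thmBH}.
\end{rmq}

Section 3 contains two continuation results for linear equations. Theorem \ref{thmW} is proved in Section 4. In Section 5 we establish the conservation law for \eqref{field} and deduce Theorems \ref{thmP}, \ref{thmN} and \ref{thmGR}. Horizons are treated in Section 6.

\section{Preliminary results. Unique continuation and removable zero sets}

We use the following classical theorem, which is valid for locally Lipschitz metrics; see \cite{AKS} or \cite[Section 17.2]{Hor}.

\begin{lem}\label{ucp}
Let $G\subset M$ be open and connected. Let $w\in W^{2,2}_{loc}(G)$ satisfy $|\Delta w|\le C|\nabla w|$ a.e., where $C$ is locally bounded. If $w$ is constant on a nonempty open subset of $G$, then $w$ is constant in $G$.
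\end{lem}

Let $a$ be a positive $C^1$ function. We say that a continuous $1$-form $\theta$ is {\it $a$-harmonic} in an open set if $d\theta=0$ and $\dv(a\theta)=0$ there, in the sense of distributions. The next lemma is a variant, for forms, of Kr\'al's version of Rad\'o's theorem \cite{Kral}.

\begin{lem}\label{rado}
Let $G\subset M$ be open, and let $\theta$ be a continuous $1$-form in $G$ which is $a$-harmonic in $\{\theta\ne0\}$.
\smallskip

(i) Then $\theta$ is $a$-harmonic in $G$.
\smallskip

(ii) If $G$ is connected and $\theta$ vanishes on a nonempty open set, then $\theta\equiv0$.
\end{lem}

\begin{proof}[\underline{Proof}]
(i) We work in a chart and set $A^{ij}=a\sqrt{\det g}\,g^{ij}\in C^1$. Near a point of $\{\theta\neq0\}$ we have $\theta=dh$, where $h\in C^1$ is a weak solution of $\partial_i(A^{ij}\partial_jh)=0$. Hence $h\in W^{2,2}_{loc}$, by \cite[Theorem 8.8]{GT}. The components of $\theta$ are therefore $W^{1,2}_{loc}$ weak solutions of
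\begin{equation}\label{diffeq}
\partial_i\bigl(A^{ij}\partial_j\theta_k+(\partial_kA^{ij})\theta_j\bigr)=0\qquad\mbox{in }\{\theta\ne0\}.
\end{equation}
Let $T_\delta(t)={\rm sign}(t)(|t|-\delta)_+$, and let $\zeta$ be a smooth function with compact support in the chart. Then $\zeta^2T_\delta(\theta_k)$ has compact support in $\{\theta\ne0\}$, so it is an admissible test function in \eqref{diffeq}. By Young's inequality,
$$\int\zeta^2|\nabla T_\delta(\theta_k)|^2\,dx\le C\int(\zeta^2+|\nabla\zeta|^2)|\theta|^2\,dx,$$
with $C$ independent of $\delta$. Letting $\delta\to0$, we get $\theta\in W^{1,2}_{loc}(G)$. The derivatives of a Sobolev function vanish a.e.\ on its zero set. Hence $d\theta=0$ and $\dv(a\theta)=0$ a.e.\ in $G$.
\smallskip

(ii) In each small ball we now have $\theta=dh$, with $h\in W^{2,2}_{loc}$ and $\Delta h=-\nabla\log a\cdot\nabla h$. By Lemma \ref{ucp}, the interior of $\{\theta=0\}$ is closed in $G$.
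\end{proof}

\section{Proof of the functional dependence of the potentials}

From now on we consider a solution of \eqref{S}, and we set
$$u=U+\Phi,\qquad v=U-\Phi,\qquad \alpha=\mu-\nu,\qquad\beta=\mu+\nu,\qquad b=\eps N^{-1}\nabla\Phi.$$
In these variables the equations become
\begin{equation}\label{uv}
\Delta u-b\cdot\nabla u=\alpha,\qquad \Delta v+b\cdot\nabla v=\beta,\qquad \beta\,du+\alpha\,dv=0.
\end{equation}
We also use the function
$$E=U+\frac\eps2\,(U^2-\Phi^2),\qquad\mbox{for which}\quad dE=N\,dU-\eps\Phi\,d\Phi.$$
It follows from \eqref{S} that
\begin{equation}\label{EPhi}
\dv(N^{-1}\nabla\Phi)=-N^{-1}\nu,\qquad \dv(N^{-1}\nabla E)=\mu+\eps N^{-1}\Phi\nu.
\end{equation}
Observe that
\begin{equation}\label{nocharge}
\nu=0\quad\mbox{a.e.\ on }\{\mu=0\}.
\end{equation}
Indeed, $d\Phi=0$ a.e.\ on $\{\mu=0,\ \nu\neq0\}$. Hence $\Delta\Phi=0$ a.e.\ on this set, and by the second equation in \eqref{S} the set is negligible.

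\subsection{Propagation of the Majumdar--Papapetrou relation}

Define the open set
$$\mathcal R=\{x\in M:\ (dU,d\Phi)(x)\ne(0,0)\}=\{du\ne0\}\cup\{dv\ne0\}.$$
The following lemma does not require any continuity of the densities.

\begin{lem}\label{prop}
Let $G\subset\mathcal R$ be open and connected. If $dv$ vanishes on a nonempty open subset of $G$, then $dv\equiv0$ in $G$. The same is true for $du$.
\end{lem}

\begin{proof}[\underline{Proof}]
Let $A$ be the interior of $G\cap\{dv=0\}$, and let $x\in\overline A\cap G$. Then $dv(x)=0$, so $du(x)\ne0$. In a small ball centered at $x$, \eqref{uv} gives
$$|\Delta v|\le|b|\,|\nabla v|+|\beta|=\Bigl(|b|+\frac{|\alpha|}{|\nabla u|}\Bigr)|\nabla v|\le C|\nabla v|.$$
This ball meets $A$, so $v$ is constant in it, by Lemma \ref{ucp}. Thus $A$ is closed in $G$, and $A=G$. The argument for $du$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thmW}}

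Let $D=\{x\in W:\mu(x)>0\}$. Closures and boundaries are taken in $W$. By the last equation in \eqref{S}, $dU\wedge d\Phi=0$ on $\overline D$. So we fix a component $\Omega$ of $W\setminus\overline D$, and we have to show that $dU\wedge d\Phi=0$ in $\Omega$.
\smallskip

{\it Step 1. Reductions.} By \eqref{EPhi} and \eqref{nocharge}, the forms $d\Phi$ and $dE$ are $N^{-1}$-harmonic in $\Omega$. Since $dE\wedge d\Phi=N\,dU\wedge d\Phi$, Lemma \ref{ucp} shows that the conclusion follows from
\begin{equation}\label{goal}
dE=c\,d\Phi\quad\mbox{on a nonempty open subset of $\Omega$, for some constant }c.
\end{equation}

Suppose that $d\Phi=0$ on $\partial\Omega$. Then the form $\mathbf 1_\Omega\,d\Phi$ is continuous in $W$, is $N^{-1}$-harmonic where it is nonzero, and vanishes on the nonempty open set $D$. By Lemma \ref{rado}(ii), $d\Phi=0$ in $\Omega$, and we are done.

We may thus assume that $d\Phi(x_0)\ne0$ at some point $x_0\in\partial\Omega\subset\overline D$. We choose a $C^1$ chart which identifies a neighbourhood $Q\subset W$ of $x_0$ with $B'\times I$, where $B'$ is a ball in $\R^{n-1}$, $I$ is an open interval, and the last coordinate is $\Phi$. The sets $B'\times\{t\}$ will be called {\it leaves}. In $Q$ we define the continuous functions
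$$k=\frac{\nabla U\cdot\nabla\Phi}{|\nabla\Phi|^2},\qquad q=\frac{\mu\,(1-k^2)}{|\nabla\Phi|^2}.$$
Note that $k\in W^{1,p}_{loc}(Q)$, and that
\begin{equation}\label{kk}
dU=k\,d\Phi,\qquad \nu=-k\mu\qquad\mbox{on }\overline D\cap Q.
\end{equation}

Suppose that $k^2=1$ on a nonempty open subset of $D\cap Q$. Then $du$ or $dv$ vanishes on a smaller open set, hence in $Q$, by Lemma \ref{prop}. So $U=\pm\Phi+c_0$ in $Q$. Then $E$ is an affine function of $\Phi$ in $Q$, and \eqref{goal} holds. We are left with the case where
\begin{equation}\label{dense}
\{q\ne0\}\ \mbox{ is dense in }D\cap Q.
\end{equation}

{\it Step 2. The matter fills whole leaves.} Consider a small coordinate box contained in $D\cap Q$. By \eqref{kk}, in this box $U$ is a $C^1$ function of $\Phi$, and $k=\kappa(\Phi)$, where $\kappa$ is its derivative. Since $k\in W^{1,p}_{loc}$ and the chart is $C^1$, we have $\kappa\in W^{1,p}_{loc}$. Taking the divergence of $\nabla U=k\nabla\Phi$, we find
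$$\Delta U=k\Delta\Phi+\kappa'(\Phi)|\nabla\Phi|^2.$$
By \eqref{S} and \eqref{kk}, this can be written as
$$q=\kappa'(\Phi)-\eps N^{-1}(1-k^2)\quad\mbox{a.e.\ in the box.}$$
The right-hand side depends only on $\Phi$, and $q$ is continuous. Therefore $U$, $k$ and $q$ are locally constant along the leaves, at all points of $D\cap Q$.

Let $y\in Q$ be such that $q(y)\ne0$, and let $\Lambda$ be the leaf through $y$. The set
$$\{x\in\Lambda:\ (U,k,q)(x)=(U,k,q)(y)\}$$
is closed in $\Lambda$. It is contained in $D$, because $q\neq0$ on it, so it is also open in $\Lambda$. Hence it is equal to $\Lambda$.

Using \eqref{dense} and passing to the closure, we obtain $\overline D\cap Q=B'\times J$, where $J$ is a nonempty closed subset of $I$. Moreover, $U$ and $k$ are constant on each leaf $B'\times\{t\}$ with $t\in J$.
\smallskip

{\it Step 3. Continuation into the vacuum.} Since $\Omega$ meets $Q$, there is a component $I'$ of $I\setminus J$ such that $B'\times I'\subset\Omega$. One of the endpoints of $I'$ belongs to $J$. Say $I'=(t_0,t_1)$ with $t_0\in J$; the other case is the same. On the leaf $B'\times\{t_0\}$ we have
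$$dE=c\,d\Phi,\qquad c:=Nk-\eps t_0,$$
and $c$ is a constant, by Step 2. For small $\delta>0$, consider the form on $B'\times(t_0-\delta,t_1)$ which equals $dE-c\,d\Phi$ for $\Phi>t_0$ and vanishes for $\Phi\le t_0$. It is continuous, and it is $N^{-1}$-harmonic where it is nonzero. By Lemma \ref{rado}(ii) it vanishes identically. This proves \eqref{goal}. \qed

\section{A conservation law. Proofs of the classification results without horizons}

Set
$$P=\nabla u\cdot\nabla v=|\nabla U|^2-|\nabla\Phi|^2,$$
and define two $1$-forms by
$$\theta_\pm=\frac{\sqrt{|P|}}{N}\,\frac{du}{|\nabla u|}\quad\mbox{on }\{\pm P>0\},\qquad\theta_\pm=0\quad\mbox{elsewhere.}$$
They are continuous on $M$, since $|\theta_\pm|\le N^{-1}\sqrt{|P|}$.

\begin{propo}\label{cons}
If $dU\wedge d\Phi\equiv0$ in an open set $G$, then $|P|=|\nabla u|\,|\nabla v|$ in $G$, and $\theta_+$, $\theta_-$ are $N$-harmonic in $G$.
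\end{propo}

\begin{proof}[\underline{Proof}]
The forms $du$ and $dv$ are parallel in $G$. This gives the first assertion, and also $(b\cdot\nabla u)\,dv=(b\cdot\nabla v)\,du$. Hence \eqref{uv} implies
\begin{equation}\label{stress}
\Delta v\,du+\Delta u\,dv=0\quad\mbox{a.e.\ in }G.
\end{equation}
Near a point of $G$ where $\pm P>0$, we have $dv=\ell\,du$, where $\ell=P/|\nabla u|^2\in W^{1,p}_{loc}$ does not vanish. There $v$, $\ell$ and $N$ are functions of $u$, so the form
$$\theta_\pm=N^{-1}\sqrt{|\ell|}\,du$$
is closed. Next, $\Delta v=\ell\Delta u+\nabla\ell\cdot\nabla u$, while \eqref{stress} gives $\Delta v=-\ell\Delta u$. Therefore
$$\dv(N\theta_\pm)=\frac{\sqrt{|\ell|}}{2\ell}\,\bigl(2\ell\Delta u+\nabla\ell\cdot\nabla u\bigr)=0.$$
We conclude by Lemma \ref{rado}(i).
\end{proof}

The sign of the mass density enters through the next lemma. Case (b) will be needed in Section 6.

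\begin{lem}\label{conn}
Let $M_\infty$ be a nonempty connected open set in which $dU\neq0$. Assume that either

(a) $M\setminus M_\infty$ is compact, or

(b) $\eps=1$, and $\{N\ge t\}\setminus M_\infty$ is compact for each $t>0$.

\noindent Then $\mathcal R$ is connected.
\end{lem}

\begin{proof}[\underline{Proof}]
Otherwise $\mathcal R$ has a component $G$ which is disjoint from $M_\infty$. The field $\nabla U$ is continuous, belongs to $W^{1,2}_{loc}$ and vanishes on $\partial G$. Hence $\mathbf 1_G\nabla U$ belongs to $W^{1,2}_{loc}$ and has divergence $\mathbf 1_G\Delta U$, as one sees by applying the truncations $T_\delta$ to its components. The same holds for $\Phi$.

Let $t\in\R$ in case (a), and $t>-1$ in case (b). The field $(U-t)_+\mathbf 1_G\nabla U$ has compact support, so
$$\int_{G\cap\{U>t\}}|\nabla U|^2=-\int_G(U-t)_+\Delta U\le0.$$
Since $t$ is arbitrary, $dU=0$ in $G$. Consequently $d\Phi\ne0$ everywhere in $G$.

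If $\eps=1$, this contradicts the first equation in \eqref{S}. If $\eps=0$, the last equation gives $\nu=0$ in $G$. As $\overline G$ is compact in this case, we get $\int_G|\nabla\Phi|^2=-\int_G\Phi\Delta\Phi=0$, again a contradiction.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thmP}}]
If $u\equiv0$, then $\alpha=0$ by \eqref{uv}, and the conclusion holds with $s=1$. If $v\equiv0$, it holds with $s=-1$. So we assume that $u\not\equiv0$, and we prove that $v\equiv0$.

Since $u\to0$ at infinity, $u$ attains a negative minimum or a positive maximum. We treat the first case; in the second, one replaces $u$ by $-u$ in the definitions of the level sets and of the test function below. Set
$$u_0=\min_Mu<0,\qquad Z=\{u=u_0\}.$$

{\it Step 1.} We claim that $du\wedge dv\equiv0$ in a neighbourhood of $Z$.

Let $W$ be a component of $M\setminus S$. If $W$ is not empty, that is, if $\mu\not\equiv0$ in $W$, then $du\wedge dv\equiv0$ in $W$ by Theorem \ref{thmW}.

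Suppose that $W$ is empty and that $\overline W$ contains a point $x_0\in Z$. By \eqref{nocharge},
$$\Delta u-b\cdot\nabla u=0\quad\mbox{in }W.$$
The coefficients of this equation are H\"older continuous, so $u\in C^2(W)$. By (H), there is a coordinate ball $B\subset W$ with $x_0\in\overline B$. The function $u$ is $C^1$ on $M$ and attains its minimum at $x_0$, so $du(x_0)=0$. By the strong maximum principle and Hopf's lemma, $u$ is constant in $B$. By Lemma \ref{ucp} it is constant in $W$. So $du\wedge dv\equiv0$ in $W$ in this case too.

Let $F$ be the union of the closures of the remaining components. By local finiteness $F$ is closed, and it does not meet $Z$. In the open set $G=M\setminus F$, the continuous form $du\wedge dv$ vanishes outside the nowhere dense set $S$. Hence it vanishes in $G$, and the claim is proved.
\smallskip

{\it Step 2.} Choose $c\in(u_0,0)$ so close to $u_0$ that the compact set $\{u\le c\}$ is contained in $G$. By Proposition \ref{cons}, $\dv\bigl(N(\theta_++\theta_-)\bigr)=0$ in $G$. Testing this equation with $(c-u)_+$, we obtain
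\begin{equation}\label{key}
\int_{\{u<c\}}|\nabla u|^{3/2}\,|\nabla v|^{1/2}=0.
\end{equation}
There is a point of $\{u<c\}$ where $du\ne0$, since otherwise the compact set $Z$ would be open. By \eqref{key}, $dv$ vanishes near this point, which belongs to $\mathcal R$.

By Lemmas \ref{conn} and \ref{prop}, $dv\equiv0$ in $\mathcal R$. By the definition of $\mathcal R$, we also have $dv=0$ outside $\mathcal R$. So $v$ is constant, and $v\equiv0$ because $v\to0$ at infinity.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thmN}}]
If $\rho=0$ a.e., then $\sigma=0$ a.e.\ by \eqref{nocharge}. Otherwise $U$ is the Newtonian potential of a compactly supported density of positive total mass. Hence $dU\ne0$ outside a large ball, and Theorem \ref{thmP} applies with $\eps=0$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thmGR}}]
By \eqref{AF} and the divergence theorem,
$$\int_M\bigl(N^{-1}|\nabla\Phi|^2+N\rho\bigr)=\int_M\Delta N=(n-2)|S^{n-1}|\,m.$$
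If $m=0$, then $\rho=0$, $\Phi\equiv0$, $\sigma=0$ and $N\equiv1$, so \eqref{MP} holds. If $m>0$, then $dN\ne0$ for large $r$, and \eqref{MP} follows from Theorem \ref{thmP} with $\eps=1$.

Now \eqref{ric} gives $\Ric(\gamma)=0$. In particular $\gamma$ is smooth in harmonic coordinates \cite{DK}. It is complete, and by \eqref{AF} the volume of its large balls is asymptotic to that of Euclidean balls. By the equality case of the Bishop--Gromov inequality, $(M,\gamma)$ is isometric to $\R^n$. Finally, since $|\nabla\Phi|=|\nabla N|$,
$$-\Delta_\gamma H=-N^{-n/(n-2)}\dv(N\nabla H)=H^{n/(n-2)}\dv(N^{-1}\nabla N)=\rho\,H^{n/(n-2)}.\qedhere$$
\end{proof}

\section{Proof of the classification result with horizons}

We will use the uniqueness theorem for static vacuum black holes, due to Bunting and Masood-ul-Alam \cite{BM}; see also \cite{Chr}.

\begin{thm}\label{thmBM}
Let $(\overline M,\hat g)$ be a connected orientable Riemannian $3$-manifold with nonempty compact boundary, which is the union of a compact set and of one end, diffeomorphic to the exterior of a ball. Assume that $V>0$ in the interior, that $-V^2dt^2+\hat g$ is Ricci flat there, and that $V$, $\hat g$ are smooth up to the boundary, on which $V=0$ and $dV\ne0$. Assume also that $\hat g_{ij}=\delta_{ij}+O_2(r^{-1})$ and $V=1+O_2(r^{-1})$. Then $(\overline M,\hat g,V)$ is the exterior of a Schwarzschild black hole of positive mass.
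\end{thm}

\begin{proof}[\underline{Proof of Theorem \ref{thmBH}}]
By Theorem \ref{thmW} with $W=M$, we have $dN\wedge d\Phi\equiv0$. By Proposition \ref{cons}, the forms $\theta_\pm$ are $N$-harmonic in $M$.
\smallskip

(i) Consider a degenerate end $\Sigma\times(0,\delta]$. Since $\Sigma$ is connected, $\Phi$ is a $C^1$ function of $N$ in this end. Hence $\theta_\pm=\lambda_\pm(N)\,dN$ there, with $\lambda_\pm$ continuous. We test the equation $\dv(N\theta_\pm)=0$ with functions of $N$ and use the coarea formula. We find that the flux
$$t\,\lambda_\pm(t)\int_{\Sigma\times\{t\}}|\nabla N|\,dA$$
does not depend on $t$. Its absolute value is
$$\int_{\Sigma\times\{t\}}N|\theta_\pm|\,dA\le\int_{\Sigma\times\{t\}}\bigl(|\nabla N|+|\nabla\Phi|\bigr)\,dA,$$
so it is zero, by \eqref{deg}. Thus $\theta_\pm$ vanish in this end, and then in $M$, by Lemma \ref{rado}(ii). This means that
\begin{equation}\label{prod}
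|\nabla u|\,|\nabla v|\equiv0\quad\mbox{in }M.
\end{equation}

On a nondegenerate horizon we would have $du=dv=dN\neq0$, in contradiction with \eqref{prod}. So all horizon ends are degenerate. Then the divergence theorem and \eqref{deg} give $4\pi m=\int_M\Delta N>0$. Hence $dN\ne0$ for large $r$, and $\mathcal R$ is connected, by case (b) of Lemma \ref{conn}. By \eqref{prod}, one of the forms $du$, $dv$ vanishes on a nonempty open subset of $\mathcal R$. By Lemma \ref{prop} it vanishes in $\mathcal R$, hence in $M$. As before, this gives \eqref{MP} and $\Ric(\gamma)=0$. Since $n=3$, $\gamma$ is flat.
\smallskip

(ii) Let $\overline M$ be obtained by attaching the horizons to $M$. On $\partial\overline M$ we have $P=|\nabla N|^2>0$. So $\theta_-$ vanishes near $\partial\overline M$, and therefore in $M$, by Lemma \ref{rado}(ii). In other words, $P\ge0$. Since $du$ and $dv$ are parallel, we deduce
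$$dN\otimes dN-d\Phi\otimes d\Phi=\tfrac12(du\otimes dv+dv\otimes du)=N^2\,\theta_+\otimes\theta_+.$$
As $M$ is simply connected, $\theta_+=dh$ for some function $h$. The equations \eqref{ric} and $\dv(N\nabla h)=0$ become
\begin{equation}\label{vac}
\Ric(\gamma)=2\,dh\otimes dh,\qquad\Delta_\gamma h=0.
\end{equation}
In particular, $\gamma$ and $h$ are smooth in harmonic coordinates. Set
$$V=e^h,\qquad \hat g=V^{-2}\gamma=(N/V)^2g.$$
Then \eqref{vac} says that $(\hat g,V)$ solves \eqref{EM}--\eqref{ric} with no matter and no electric field. That is, $-V^2dt^2+\hat g$ is Ricci flat.

Let us check the other hypotheses of Theorem \ref{thmBM}. At infinity, $|\nabla h|\le N^{-1}|\nabla N|=O(r^{-2})$. After adding a constant to $h$ we have $h=O(r^{-1})$, and the Schauder estimates for $\Delta_\gamma h=0$ give $h=O_2(r^{-1})$. Near $\partial\overline M$, $du$ is a positive multiple of $dN$, so
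$$d(h-\log N)=\frac1N\Bigl(\frac{\sqrt P}{|\nabla N|}-1\Bigr)dN.$$
The function in parentheses is smooth up to $\partial\overline M$ and vanishes there, and $N$ is a defining function of $\partial\overline M$. Hence $V/N$ is smooth and positive up to $\partial\overline M$. It follows that $V$ and $\hat g$ are smooth up to $\partial\overline M$, where $V=0$ and $dV\ne0$.

By Theorem \ref{thmBM}, $(\overline M,\hat g,V)$ is a Schwarzschild exterior. So $\partial\overline M$ is connected, $dh\ne0$ everywhere, and the level sets of $h$ are the spheres of symmetry. Since $dN$ and $d\Phi$ are parallel to $dh$, the functions $N$ and $\Phi$ are radial. Hence $g=(V/N)^2\hat g$ is spherically symmetric, and so are $\rho$ and $\sigma$, by \eqref{EM}.

Finally, $dh\ne0$ means that $|\nabla N|>|\nabla\Phi|$ everywhere. Together with $\rho|\nabla N|=|\sigma|\,|\nabla\Phi|$, this yields $|\sigma|>\rho$ wherever $\rho>0$.
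\end{proof}

\section{Appendix. The field equations and the spherical examples}

We first recall how \eqref{EM}--\eqref{ric} are obtained. We normalize the Einstein equations so that the Einstein tensor equals the energy-momentum tensor $T$. Let $\rho_0$ and $\sigma_0$ be the densities of mass and charge. The electromagnetic field is assumed purely electric, given by $e=-N^{-1}d\phi$ with $\dv e=\sigma_0$. In an orthonormal frame adapted to the static observers,
$$T_{00}=\rho_0+\tfrac12|e|^2,\qquad T_{0i}=0,\qquad T_{ij}=\tfrac12|e|^2g_{ij}-e_ie_j.$$
The Einstein equations and the equation of motion of the dust are then
$$\frac{\Delta N}{N}=\frac{n-2}{n-1}\,(\rho_0+|e|^2),\qquad \Ric(g)-\frac{\nabla^2N}{N}=\frac{\rho_0+|e|^2}{n-1}\,g-e\otimes e,$$
and $\rho_0\,dN+\sigma_0\,d\phi=0$. We set
$$c=\sqrt{\frac{n-2}{n-1}},\qquad\Phi=c\phi,\qquad\rho=c^2\rho_0,\qquad\sigma=c\sigma_0.$$
This gives \eqref{EM}. Equation \eqref{ric} follows from the conformal change formula
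$$\Ric(\gamma)=\Ric(g)-\frac{\nabla^2N}{N}-\frac{\Delta N}{(n-2)N}\,g+\frac{n-1}{n-2}\,\frac{dN\otimes dN}{N^2}.$$
For $n=3$, our $\rho$ and $\sigma$ are $4\pi$ times the densities in Gaussian geometrized units.
\medskip

We end with examples for Theorem \ref{thmBH}(ii), of the kind constructed in \cite{Bon}. Let $(\gamma,h)$ be the Schwarzschild solution of \eqref{vac}, for which $h$ ranges over $(-\infty,0)$. Let $\psi\in C_c^\infty(-2,-1)$ be small, nonnegative and nontrivial. Define functions of $h\le0$ by
$$\chi'=\sinh\chi+\psi,\qquad N'=N\cosh\chi,\qquad\Phi'=N\sinh\chi,$$
with $\chi=0$ for $h\le-2$, $N(0)=1$ and $\Phi(0)=0$. Set $g=N^{-2}\gamma$. Then \eqref{ric} holds, because $(N')^2-(\Phi')^2=N^2$. Using $\dv(N\nabla h)=0$, one finds that \eqref{EM} holds with
$$\rho=\psi\,\sinh\chi\,|\nabla h|^2\ge0,\qquad\sigma=-\psi\,\cosh\chi\,|\nabla h|^2.$$
This solution describes a smooth spherical shell of dust at rest around an uncharged nondegenerate black hole.

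\end{document}
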